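\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
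\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\us}{\underline{s}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Adiabatic Theorem for Low-Temperature Many-Body Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a low-temperature Gibbs state of lattice fermions, driven by a weak and slow perturbation. Greenblatt, Lange, Marcelli and Porta showed that its local expectation values are described by a convergent series of Euclidean cumulants, and that they stay close to those of the instantaneous Gibbs state, uniformly in the volume. We give a short and self-contained proof of their theorem. The order-by-order Wick rotation of the original argument is replaced by one operator identity: if the driving is periodic in imaginary time, then the imaginary-time propagator over one period solves the real-time von Neumann equation. This identity holds for any strength of the perturbation, and it is proved by integrating a total derivative.
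\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Adiabatic dynamics of extended systems.}
By the theorem of Born and Fock \cite{BF} and of Kato \cite{Ka}, a system prepared in a gapped ground state and driven slowly follows its instantaneous ground state. For many-body lattice models the classical error bounds deteriorate with the volume. Bounds that are uniform in the volume were obtained in \cite{BdRF, MT}, at zero temperature, by testing the state on local observables only.

Positive temperatures were reached by Greenblatt, Lange, Marcelli and Porta \cite{GLMP}. They study lattice fermions in $d$ dimensions evolving according to
\begin{equation}\label{eq:intro}
i\partial_t\rho(t) = [\cH + \eps g(\eta t)\cP, \rho(t)],\qquad t\le 0,
\end{equation}
where $\rho(-\infty)$ is the Gibbs state of $\cH$ at inverse temperature $\beta$, and $g$ is a switch function. They assume an integrability bound on the Euclidean cumulants of the initial state, which they verify for weakly interacting models. Their main theorem expresses the average of a local observable in $\rho(t)$ as a convergent series in $\eps$, up to an error of order $|\eps|/(\eta^{d+2}\beta)$, and compares it with the average in the instantaneous Gibbs state. The central step, a Wick rotation at every order in $\eps$, has since been used as an input for gapless systems \cite{PS, PSS}. A low-temperature response theory for a class of spin systems, with different hypotheses and conclusions, has recently been derived in \cite{HLW} by comparison with the ground state.

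\paragraph{Our result.}
We give a new proof of \cite[Theorem 3.7]{GLMP}, restated below as Theorem \ref{thm:main}. Besides calculus and linear differential equations for matrices, it uses only a standard Lieb--Robinson bound, whose proof is included.

The argument of \cite{GLMP} expands the dynamics in nested commutators. These are turned into imaginary-time integrals one at a time, by contour deformations adapted from \cite[Section 5.4]{BR}. The disconnected terms are then shown to cancel, using a shuffle identity for integrals over simplices together with the periodicity and translation invariance of time-ordered correlations. In the physics literature, the correspondence between causal response functions and Matsubara functions has also been derived by induction on the order \cite{RKVP, SB}; the derivation in \cite{SB} is based on equations of motion, and in this respect it is the nearest to ours. Here all of these steps are replaced by Lemma \ref{lem:wick}. We need no real-time expansion, no contour integral and no induction.

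\paragraph{Ideas of the proof.}
Following \cite{GLMP}, we first replace $g(\eta t)$ by a nearby analytic function $g_{\beta,\eta}(t)$ of period $i\beta$, and we bound the effect of this replacement using the Lieb--Robinson bound. Let $\cK(z) = \cH - \mu\cN + \eps g_{\beta,\eta}(z)\cP$, and consider the time-ordered exponential
\[
\cV(t) = \bT\exp\Big(-\int_0^\beta ds\, \cK(t-is)\Big).
\]
Changing $t$ moves the segment from $t$ to $t-i\beta$. Since $\cK$ is analytic, only the motion of the two endpoints matters:
\[
i\partial_t\cV(t) = \cK(t-i\beta)\cV(t) - \cV(t)\cK(t).
\]
By periodicity the right-hand side is a commutator, so this is the von Neumann equation. Moreover, $\cV(-\infty) = e^{-\beta(\cH-\mu\cN)}$. Hence $\cV(t)$, divided by its trace, \emph{is} the evolved state. The instantaneous Gibbs state is a normalized time-ordered exponential as well, with a constant generator. The usual equilibrium cumulant expansion therefore applies to both states, and the two series can be compared term by term.

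The computation above is the one that gives the Lax equation for the monodromy matrix in the theory of integrable systems \cite[Part I, Chapter I]{FT}, with the thermal circle in place of the periodic space variable. The idea of relating real and imaginary times through an external field that is analytic in time, on a vertical segment sent to $t=-\infty$, goes back to Kadanoff and Baym \cite[Chapter 8]{KB}. We are not aware of an earlier use of the monodromy identity for the present problem.

\paragraph{Structure of the paper.}
Section \ref{sec:model} fixes the setting, and Section \ref{sec:main} states the assumptions and the theorem. The proof is in Section \ref{sec:proof}. Appendix \ref{app:LR} proves the Lieb--Robinson bound, for completeness.

\section{The model}\label{sec:model}

\subsection{Lattice fermions}

Fix a lattice $\Gamma\cong\mathbb{Z}^d$ in $\mathbb{R}^d$ and a number $M$ of internal states. For an integer $L\ge1$, let $\Lambda_L = (\Gamma/L\Gamma)\times\{1,\dots,M\}$. Distances and diameters in $\Lambda_L$ refer to the Euclidean distance on the torus between the spatial components. Constants may depend on $\Gamma$ and $M$, and their other dependences will be indicated.

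All operators act on the fermionic Fock space over $\ell^2(\Lambda_L)$, which has finite dimension. We write $a^*_\bx, a_\bx$ for the creation and annihilation operators, $\cA_X$ for the unital algebra generated by those with $\bx\in X$, and $\cN = \sum_\bx a^*_\bx a_\bx$. An operator is \emph{even} if it commutes with $(-1)^\cN$. Even elements of $\cA_X$ commute with $a_\by$ and $a^*_\by$ for $\by\notin X$. The even part $\frac12(\cB + (-1)^\cN\cB(-1)^\cN)$ of $\cB\in\cA_X$ lies in $\cA_X$ and has norm at most $\|\cB\|$.

\begin{definition}[Finite-range operators]
Let $S,R>0$ be independent of $L$. We call $\cO_X\in\cA_X$ a \emph{local observable} if $\|\cO_X\|\le S$ and $\diam X\le R$. We call $\cB = \sum_{X\subseteq\Lambda_L}\cB_X$ a \emph{finite-range operator} if every nonzero $\cB_X$ is a local observable.
\end{definition}

\subsection{Dynamics}\label{sec:dyn}

\paragraph{Hamiltonian and Gibbs state.}
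The Hamiltonian $\cH$ and the perturbation $\cP$ are self-adjoint finite-range operators that commute with $\cN$. For $\beta>0$ and $\mu\in\mathbb{R}$ we set
\[
\cK_0 = \cH-\mu\cN,\qquad \cZ = \Tr e^{-\beta\cK_0},\qquad \rho_{\beta,\mu,L} = \cZ^{-1}e^{-\beta\cK_0},
\]
and $\langle\cO\rangle = \Tr\cO\rho_{\beta,\mu,L}$. The Euclidean evolution is $\gamma_s(\cO) = e^{s\cK_0}\cO e^{-s\cK_0}$.

\paragraph{Euclidean correlation functions.}
Let $s_1,\dots,s_n\in(0,\beta)$ be distinct; coinciding times form a null set and play no role. Put $\cB_j = \gamma_{s_j}(\cP)$ for $j\le n$, and let $\cB_{n+1} = \cO$ be any operator, placed at time $0$. The symbol $\bT$ arranges a product of these operators so that times decrease from left to right. No sign arises, because $\cP$ is even. The time-ordered cumulant is
\begin{equation}\label{eq:cumdef}
\langle\bT\gamma_{s_1}(\cP);\cdots;\gamma_{s_n}(\cP);\cO\rangle = \partial_{\lambda_1}\cdots\partial_{\lambda_{n+1}}\log G(\lambda)\big|_{\lambda=0},
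\end{equation}
where $G(\lambda) = \sum_{J\subseteq\{1,\dots,n+1\}}\big\langle\bT\prod_{j\in J}\lambda_j\cB_j\big\rangle$ and the empty set contributes $1$.

\paragraph{The driven system.}
Let $g$ be a real, continuous and integrable function on $(-\infty,0]$. For $\eta>0$ and $\eps\in\mathbb{R}$, let $\cH(\eta t) = \cH+\eps g(\eta t)\cP$, and consider
\begin{equation}\label{eq:vN}
i\partial_t\rho(t) = [\cH(\eta t),\rho(t)]\quad\text{for } t\le0,\qquad \lim_{t\to-\infty}\rho(t) = \rho_{\beta,\mu,L}.
\end{equation}
Let $\cU(t;r)$ be the unitary propagator of $\cH(\eta t)$. Then \eqref{eq:vN} is solved by
\begin{equation}\label{eq:sol}
\rho(t) = \lim_{r\to-\infty}\cU(t;r)\rho_{\beta,\mu,L}\,\cU(t;r)^*.
\end{equation}
Indeed, the $r$-derivative of the expression under the limit has norm $|\eps g(\eta r)|\,\|[\cP,\rho_{\beta,\mu,L}]\|$, which is integrable. In particular, $\rho(t)$ is a density matrix that commutes with $\cN$. It is the only matrix-valued solution of \eqref{eq:vN}, since the difference of two solutions has constant norm and vanishes at $-\infty$. Finally, the instantaneous Gibbs state is
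\[
\langle\cO\rangle_t = \frac{\Tr\cO\, e^{-\beta(\cH(\eta t)-\mu\cN)}}{\Tr e^{-\beta(\cH(\eta t)-\mu\cN)}}.
\]

\section{Main result}\label{sec:main}

We write $|s|_\beta = \dist(s,\beta\mathbb{Z})$, and $|\us|_\beta = \sum_j|s_j|_\beta$ for $\us = (s_1,\dots,s_n)$.

\begin{assumption}[Integrability of the cumulants]\label{ass:dec}
There is a constant $\fc = \fc(\beta,S,R)>0$ such that, for all $L$, all $n\ge1$ and all local observables $\cO_X$,
\begin{equation}\label{eq:dec}
\int_{[0,\beta]^n}d\us\,(1+|\us|_\beta)\,\big|\langle\bT\gamma_{s_1}(\cP);\cdots;\gamma_{s_n}(\cP);\cO_X\rangle\big|\le\fc^n n!.
\end{equation}
\end{assumption}

\begin{remark}
Assumption 3.1 of \cite{GLMP} asks for this bound with arbitrary finite-range operators in place of $\cP$, and with the absolute value inside the sums over their local terms. It implies \eqref{eq:dec} by multilinearity.
\end{remark}

\begin{assumption}[The switch function]\label{ass:switch}
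For $t\le0$,
\[
g(t) = \int_0^\infty d\xi\,h(\xi)e^{\xi t},\qquad\text{with}\qquad\int_0^\infty d\xi\,\big(\xi^{-d-2}+\xi\big)|h(\xi)|<\infty.
\]
Here $h$ is either a function or a finite linear combination of Dirac masses in $(0,\infty)$.
\end{assumption}

This is equivalent to \cite[Assumption 3.3]{GLMP}. It says that $\|\xi^kh\|_1<\infty$ for $-d-2\le k\le1$, where $\|\cdot\|_1$ is the $L^1$ norm, or the total variation for Dirac masses. Since $g$ is real, so is $h$. Note that $g$ is continuous and integrable, and that $|g|\le\|h\|_1$.

\begin{definition}[Periodic approximation, {\cite[Definition 3.5]{GLMP}}]
Let $\omega(\xi)$ be the smallest integer multiple of $2\pi/\beta$ that exceeds $\eta\xi$. For $\operatorname{Re}z\le0$, we set
\[
g_{\beta,\eta}(z) = \int_0^\infty d\xi\,h(\xi)e^{\omega(\xi)z}.
\]
\end{definition}

\begin{remark}\label{rem:switch}
For $t\le0$ and $s\in[0,\beta]$, let
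\[
\varphi_t(s) = g_{\beta,\eta}(t-is).
\]
We record three facts. They use only that $\omega(\xi)$ is a positive multiple of $2\pi/\beta$ with $0\le\omega(\xi)-\eta\xi\le2\pi/\beta$, so the way ties are rounded is immaterial.
\begin{itemize}
\item[(i)] Since $\|\omega h\|_1<\infty$, the function $(t,s)\mapsto\varphi_t(s)$ is $C^1$. It satisfies
\begin{equation}\label{eq:phi}
\partial_t\varphi_t = i\partial_s\varphi_t,\qquad\varphi_t(\beta) = \varphi_t(0),\qquad|\varphi_t(s)|\le\|h\|_1e^{2\pi t/\beta}.
\end{equation}
\item[(ii)] From $0\le e^{\eta\xi t}-e^{\omega t}\le(\omega-\eta\xi)|t|e^{\eta\xi t}$ we get
\begin{equation}\label{eq:diffreal}
|g_{\beta,\eta}(t)-g(\eta t)|\le\frac{2\pi|t|}{\beta}\int_0^\infty d\xi\,|h(\xi)|e^{\eta\xi t}.
\end{equation}
\item[(iii)] Using also $|e^{-i\omega s}-1|\le\omega|s|_\beta$ and $|t|e^{\eta\xi t}\le1/(\eta\xi)$, we get
\begin{equation}\label{eq:diffcomplex}
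\begin{gathered}
|\varphi_t(s)-g(\eta t)|\le\delta\,(1+|s|_\beta),\\
\delta := \eta\|\xi h\|_1+\frac{2\pi}{\beta}\|h\|_1+\frac{2\pi}{\beta\eta}\|h/\xi\|_1.
\end{gathered}
\end{equation}
\end{itemize}
\end{remark}

\begin{theorem}[{\cite[Theorem 3.7]{GLMP}}]\label{thm:main}
Suppose that Assumptions \ref{ass:dec} and \ref{ass:switch} hold, and let $|\eps|<\eps_0 := 1/((1+2\fc)\|h\|_1)$. Then, for all $L$, all $\eta>0$, all $t\le0$ and every local observable $\cO_X$, the solution of \eqref{eq:vN} satisfies
\begin{equation}\label{eq:mainexp}
\Tr\cO_X\rho(t) = \langle\cO_X\rangle+\sum_{n\ge1}\frac{(-\eps)^n}{n!}I^{(n)}(\eta,t)+R(\eps,\eta,t).
\end{equation}
The coefficients are
\begin{equation}\label{eq:In}
I^{(n)}(\eta,t) = \int_{[0,\beta]^n}d\us\,\Big[\prod_{j=1}^ng_{\beta,\eta}(t-is_j)\Big]\langle\bT\gamma_{s_1}(\cP);\cdots;\gamma_{s_n}(\cP);\cO_X\rangle,
\end{equation}
and they obey
\begin{equation}\label{eq:Iest}
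|I^{(n)}(\eta,t)|\le\|h\|_1^n\,\fc^nn!.
\end{equation}
The remainder obeys
\begin{equation}\label{eq:Rest}
|R(\eps,\eta,t)|\le\frac{K|\eps|}{\eta^{d+2}\beta}\quad\text{if }\eta\le1,\qquad|R(\eps,\eta,t)|\le\frac{K|\eps|}{\eta^2\beta}\quad\text{if }\eta\ge1.
\end{equation}
Moreover, for all $\eta>0$,
\begin{equation}\label{eq:adia}
\big|\Tr\cO_X\rho(t)-\langle\cO_X\rangle_t\big|\le\frac{K|\eps|}{\eta^{d+2}\beta}+C_1|\eps|\Big(\eta+\frac1\beta\Big)+\frac{C_2|\eps|}{\beta\eta}.
\end{equation}
The constant $K$ depends only on $S,R,h$, and in particular not on $\fc$. The constants $C_1,C_2$ depend only on $\fc,h$.
\end{theorem}

\begin{remark}
In \cite{GLMP} the first bound in \eqref{eq:Rest} is written without the condition $\eta\le1$, which is implicit in the adiabatic regime considered there. Some such condition is necessary: as $\eta\to\infty$, the power $\eta^{-2}$ cannot be improved (Remark \ref{rem:large}).
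\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Duhamel formula}

For a continuous function $\varphi:[0,\beta]\to\mathbb{C}$, let $\cK_\varphi(s) = \cK_0+\eps\varphi(s)\cP$. Its imaginary-time propagator $\cV_\varphi(s;s')$ equals the identity at $s = s'$ and solves
\begin{equation}\label{eq:V}
\partial_s\cV_\varphi(s;s') = -\cK_\varphi(s)\cV_\varphi(s;s'),\qquad\partial_{s'}\cV_\varphi(s;s') = \cV_\varphi(s;s')\cK_\varphi(s').
\end{equation}
It commutes with $\cN$, and it depends continuously on $\varphi$ in the supremum norm. We abbreviate $\cV_\varphi = \cV_\varphi(\beta;0)$. Integrating the $s$-derivative of $\cV_\psi(\beta;s)\cV_\varphi(s;0)$ gives Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\cV_\psi-\cV_\varphi = -\eps\int_0^\beta ds\,\big(\psi(s)-\varphi(s)\big)\,\cV_\psi(\beta;s)\,\cP\,\cV_\varphi(s;0).
\end{equation}

\subsection{The auxiliary dynamics}

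Let $\tilde\rho(t)$ be the solution of \eqref{eq:vN} with $\cH(\eta t)$ replaced by
\[
\cH_{\beta,\eta}(t) = \cH+\eps g_{\beta,\eta}(t)\cP.
\]
On $(-\infty,0]$ the function $g_{\beta,\eta}$ is real, continuous and integrable. Thus, by Section \ref{sec:dyn}, $\tilde\rho(t)$ exists, is unique, and is a density matrix that commutes with $\cN$. We compare it with $\rho(t)$ as in \cite[Proposition 4.1]{GLMP}, using the following standard estimate, which is proved in Appendix \ref{app:LR}.

\begin{lemma}[Lieb--Robinson bound]\label{lem:LR}
Let $|\eps|\|h\|_1\le1$ and let $\cO_X$ be an even local observable. For $r\le t\le0$, put $\cO(r) = \cU(t;r)^*\cO_X\,\cU(t;r)$. Then
\[
\|[\cP,\cO(r)]\|\le C(1+t-r)^d,\qquad C = C(S,R).
\]
\end{lemma}

\begin{proposition}[Comparison of the two evolutions]\label{prop:comp}
If $|\eps|\|h\|_1\le1$, then $R(\eps,\eta,t) := \Tr\cO_X(\rho(t)-\tilde\rho(t))$ satisfies \eqref{eq:Rest}.
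\end{proposition}

\begin{proof}
Both states commute with $\cN$, so we may replace $\cO_X$ by its even part. The function $r\mapsto\Tr\cO(r)\tilde\rho(r)$ equals $\Tr\cO_X\tilde\rho(t)$ at $r = t$, and by \eqref{eq:sol} it tends to $\Tr\cO_X\rho(t)$ as $r\to-\infty$. Since $\partial_r\cO(r) = -i[\cH(\eta r),\cO(r)]$, integrating its derivative gives
\begin{equation}\label{eq:Rformula}
R(\eps,\eta,t) = i\eps\int_{-\infty}^tdr\,\big(g(\eta r)-g_{\beta,\eta}(r)\big)\Tr[\cP,\cO(r)]\tilde\rho(r).
\end{equation}
By Lemma \ref{lem:LR}, the trace is at most $C(1+|r|)^d$ in modulus. Hence, by \eqref{eq:diffreal},
\begin{align*}
|R(\eps,\eta,t)|&\le\frac{2\pi C|\eps|}{\beta}\int_0^\infty d\xi\,|h(\xi)|\int_0^\infty du\,u(1+u)^de^{-\eta\xi u}\\
&\le\frac{C'|\eps|}{\beta}\Big(\frac{\|\xi^{-2}h\|_1}{\eta^2}+\frac{\|\xi^{-d-2}h\|_1}{\eta^{d+2}}\Big).\qedhere
\end{align*}
\end{proof}

\subsection{Wick rotation}

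The next lemma is the heart of the proof. It requires neither Assumption \ref{ass:dec} nor the smallness of $\eps$.

\begin{lemma}[Wick rotation]\label{lem:wick}
For all $\eps\in\mathbb{R}$ and $t\le0$, we have $\cV_{\varphi_t} = \cZ\,\tilde\rho(t)$. In particular, $\Tr\cV_{\varphi_t} = \cZ$.
\end{lemma}

\begin{proof}
Write $\cV(s;s') = \cV_{\varphi_t}(s;s')$ and $\cK(s) = \cK_{\varphi_t}(s)$. By \eqref{eq:phi}, $-i\eps\,\partial_t\varphi_t(s)\,\cP = \partial_s\cK(s)$. Therefore, taking difference quotients in \eqref{eq:duhamel},
\begin{align*}
i\partial_t\cV_{\varphi_t}&=\int_0^\beta ds\,\cV(\beta;s)\,\big(\partial_s\cK(s)\big)\,\cV(s;0)\\
&=\int_0^\beta ds\,\partial_s\big[\cV(\beta;s)\,\cK(s)\,\cV(s;0)\big] = \cK(\beta)\cV_{\varphi_t}-\cV_{\varphi_t}\cK(0).
\end{align*}
The second equality holds because, by \eqref{eq:V}, the derivatives of the two propagators contribute $\pm\cV(\beta;s)\cK(s)^2\cV(s;0)$ and cancel. By periodicity, $\cK(\beta) = \cK(0) = \cH_{\beta,\eta}(t)-\mu\cN$. Since $\cV_{\varphi_t}$ commutes with $\cN$, we obtain
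\[
i\partial_t\cV_{\varphi_t} = [\cH_{\beta,\eta}(t),\cV_{\varphi_t}].
\]
As $t\to-\infty$, $\varphi_t$ tends to $0$ uniformly, so $\cV_{\varphi_t}\to e^{-\beta\cK_0} = \cZ\rho_{\beta,\mu,L}$. Thus $\cZ^{-1}\cV_{\varphi_t}$ solves the problem that defines $\tilde\rho(t)$, and the claim follows by uniqueness.
\end{proof}

\subsection{Cumulant expansion}

We now apply equilibrium perturbation theory to $\cV_\varphi$. Set $I_0[\varphi] = \langle\cO_X\rangle$ and, for $n\ge1$,
\[
I_n[\varphi] = \int_{[0,\beta]^n}d\us\,\Big[\prod_{j=1}^n\varphi(s_j)\Big]\langle\bT\gamma_{s_1}(\cP);\cdots;\gamma_{s_n}(\cP);\cO_X\rangle.
\]
Assumption \ref{ass:dec} gives
\begin{equation}\label{eq:Iphi}
|I_n[\varphi]|\le\|\varphi\|_\infty^n\,\fc^nn!\qquad\text{for }n\ge1.
\end{equation}

\begin{lemma}[Cumulant expansion]\label{lem:cum}
If $|\eps|\,\fc\,\|\varphi\|_\infty<1$, then
\[
\Tr\cO_X\cV_\varphi = (\Tr\cV_\varphi)\sum_{n\ge0}\frac{(-\eps)^n}{n!}I_n[\varphi].
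\]
\end{lemma}

\begin{proof}
The operator $e^{s\cK_0}\cV_\varphi(s;0)$ solves the linear equation with generator $-\eps\varphi(s)\gamma_s(\cP)$. Its Dyson series gives, for any operator $\cO$,
\begin{equation}\label{eq:dyson}
\begin{split}
\Tr\cO\,\cV_\varphi&=\cZ\sum_{n\ge0}\frac{(-\eps)^n}{n!}m_n(\cO),\\
m_n(\cO)&:=\int_{[0,\beta]^n}d\us\,\Big[\prod_{j=1}^n\varphi(s_j)\Big]\langle\bT\gamma_{s_1}(\cP)\cdots\gamma_{s_n}(\cP)\,\cO\rangle.
\end{split}
\end{equation}
At fixed $L$ and $\beta$, this series converges absolutely for every $\eps$.

Take $G$ as in \eqref{eq:cumdef}, with $\cO = \cO_X$, and apply $\partial_{\lambda_1}\cdots\partial_{\lambda_n}$ at $\lambda = 0$ to the identity $\partial_{\lambda_{n+1}}G = G\,\partial_{\lambda_{n+1}}\log G$. The Leibniz rule yields
\[
\langle\bT\cB_1\cdots\cB_n\,\cO_X\rangle = \sum_{J\subseteq\{1,\dots,n\}}\Big\langle\bT\prod_{j\le n,\ j\notin J}\cB_j\Big\rangle\,\langle\bT\cB_{j_1};\cdots;\cB_{j_k};\cO_X\rangle,
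\]
where $J = \{j_1,\dots,j_k\}$. Multiplying by $\prod_j\varphi(s_j)$ and integrating over the cube, we find
\[
m_n(\cO_X) = \sum_{k=0}^n\binom nk m_{n-k}(1)\,I_k[\varphi].
\]
So the series \eqref{eq:dyson} for $\cO = \cO_X$ is the Cauchy product of the series for $\cO = 1$ with $\sum_k(-\eps)^kI_k[\varphi]/k!$. The latter converges absolutely by \eqref{eq:Iphi}, and the claim follows.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition $|\eps|<\eps_0$ ensures that $|\eps|\|h\|_1\le1$ and $|\eps|\fc\|h\|_1\le1/2$. We use Lemma \ref{lem:cum} for two functions, both bounded by $\|h\|_1$. The first is $\varphi = \varphi_t$, for which $\cV_\varphi = \cZ\tilde\rho(t)$ by Lemma \ref{lem:wick}. The second is the constant $\varphi = g(\eta t)$, for which $\cV_\varphi = e^{-\beta(\cH(\eta t)-\mu\cN)}$. In both cases $\Tr\cV_\varphi>0$, and we obtain
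\begin{equation}\label{eq:two}
\Tr\cO_X\tilde\rho(t) = \sum_{n\ge0}\frac{(-\eps)^n}{n!}I_n[\varphi_t],\qquad\langle\cO_X\rangle_t = \sum_{n\ge0}\frac{(-\eps)^n}{n!}I_n[g(\eta t)].
\end{equation}
Since $I_n[\varphi_t] = I^{(n)}(\eta,t)$, the first identity and Proposition \ref{prop:comp} prove \eqref{eq:mainexp} and \eqref{eq:Rest}. The bound \eqref{eq:Iest} follows from \eqref{eq:Iphi}.

To prove \eqref{eq:adia}, we subtract the two series. Replacing one factor at a time and using \eqref{eq:diffcomplex},
\[
\Big|\prod_{j=1}^n\varphi_t(s_j)-g(\eta t)^n\Big|\le n\|h\|_1^{n-1}\,\delta\,(1+|\us|_\beta).
\]
Thus, by Assumption \ref{ass:dec},
\[
\big|\Tr\cO_X\tilde\rho(t)-\langle\cO_X\rangle_t\big|\le\fc|\eps|\delta\sum_{n\ge1}n\big(|\eps|\fc\|h\|_1\big)^{n-1}\le4\fc|\eps|\delta.
\]
By the definition of $\delta$, this is bounded by the last two terms of \eqref{eq:adia}, for suitable $C_1(\fc,h)$ and $C_2(\fc,h)$. Adding \eqref{eq:Rest} proves \eqref{eq:adia} for $\eta\le1$.

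For $\eta>1$ we use $K\eta^{-2}\le K^{d+1}\eta^{-d-2}+\eta^{-1}$, which is checked by distinguishing $\eta\le K$ from $\eta>K$. Replacing $K$ by $\max\{K,K^{d+1}\}$ and $C_2$ by $C_2+1$, we obtain \eqref{eq:adia} for all $\eta>0$.
\end{proof}

\begin{remark}
The first series in \eqref{eq:two} is the Taylor series in $\eps$ of $\Tr\cO_X\tilde\rho(t)$. It therefore agrees term by term with the real-time Duhamel series of the auxiliary dynamics, which recovers the order-by-order Wick rotation used in \cite{GLMP}. The cancellation of the disconnected terms, proved separately in \cite[Proposition 4.7]{GLMP}, corresponds here to the conservation of the trace, $\Tr\cV_{\varphi_t} = \cZ$.
\end{remark}

\begin{remark}[Fast driving]\label{rem:large}
Take $g(t) = e^t$, fix $\beta$, $L$ and $\eps$, and let $\eta\to\infty$ with $\beta\eta/2\pi$ a half-odd integer. Then $g_{\beta,\eta}(r) = e^{(\eta+\pi/\beta)r}$. At $t = 0$, the trace in \eqref{eq:Rformula} equals $\langle[\cP,\cO_X]\rangle+O(|r|+1/\eta)$, so that
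\[
\beta\eta^2R(\eps,\eta,0)\longrightarrow i\pi\eps\,\langle[\cP,\cO_X]\rangle.
\]
For $\eps\ne0$ this limit need not vanish. An example is given by decoupled sites with two orbitals and $\mu = 0$, with $\cH$, $\cP$ and $\cO_X$ acting on a site as the second quantizations of the Pauli matrices $\sigma_3$, $\sigma_1$ and $\sigma_2$.
\end{remark}

\appendix

\section{On the Lieb--Robinson bound}\label{app:LR}

Lemma \ref{lem:LR} is a well-known consequence of the Lieb--Robinson bound \cite{LR} for time-dependent fermionic interactions \cite{BP, NSY}. We include a direct proof. It follows the usual Gr\"onwall argument and, in the spirit of \cite{GNRS}, tests the evolved observable against single creation and annihilation operators. All constants depend only on $S$ and $R$.

\begin{proof}[Proof of Lemma \ref{lem:LR}]
For $\bx\in\Lambda_L$, let
\[
c_\bx(r) = \|[a_\bx,\cO(r)]\|+\|[a^*_\bx,\cO(r)]\|\le4S.
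\]
Let $\cB\in\cA_Y$ with $\diam Y\le2R$. As $|Y|$ is bounded, $\cB$ is a linear combination of a bounded number of monomials of bounded degree in the generators of $\cA_Y$, with coefficients at most $C\|\cB\|$. The Leibniz rule for commutators then gives
\begin{equation}\label{eq:leibniz}
\|[\cB,\cO(r)]\|\le C\|\cB\|\sum_{\by\in Y}c_\by(r).
\end{equation}

Taking even parts, we may assume that all local terms of $\cH$ and $\cP$ are even. Let $a^\sharp_\bx$ stand for $a_\bx$ or $a^*_\bx$. Then $[a^\sharp_\bx,\cH(\eta r)]$ is supported within distance $R$ of $\bx$, and its norm is at most $C$ because $|\eps g|\le1$. By the Jacobi identity,
\[
\partial_r[a^\sharp_\bx,\cO(r)] = -i\big[\cH(\eta r),[a^\sharp_\bx,\cO(r)]\big]-i\big[[a^\sharp_\bx,\cH(\eta r)],\cO(r)\big].
\]
The first term on the right is removed by conjugating with $\cU(t;r)$, which preserves norms. Estimating the second by \eqref{eq:leibniz}, we get
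\[
c_\bx(r)\le c_\bx(t)+C\int_r^tdr'\sum_{\by:\,\dist(\bx,\by)\le R}c_\by(r').
\]
Since $\cO_X$ is even, $c_\bx(t) = 0$ for $\bx\notin X$. Hence $f(r) = \max_\bx e^{\dist(\bx,X)}c_\bx(r)$ satisfies $f(r)\le4S+v\int_r^tdr'f(r')$ for some $v = v(S,R)$. By Gr\"onwall's inequality,
\[
c_\bx(r)\le4S\min\big\{1,\,e^{v(t-r)-\dist(\bx,X)}\big\}.
\]
At most $C(1+\ell)^d$ points lie within distance $\ell$ of $X$, so $\sum_\bx c_\bx(r)\le C(1+t-r)^d$. Finally, every point belongs to a bounded number of sets of diameter at most $R$. Applying \eqref{eq:leibniz} to the local terms of $\cP$ thus gives $\|[\cP,\cO(r)]\|\le C\sum_\bx c_\bx(r)$, which proves the lemma.
\end{proof}

\end{document}
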